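\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defin}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Stable strips and bounded energy for a charged particle\\ in the field of two periodic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a charged particle, Newtonian or relativistic, moving in the plane of two parallel neutral wires with time-periodic currents. For small oscillations of the currents we show that a sign condition is necessary and sufficient for a stable strip around the null line of the magnetic field. For smooth currents of arbitrary amplitude, which may change sign, we prove that every motion between the wires has bounded energy. In the Newtonian case the total variation range of the energy is bounded by a constant independent of the motion. If the currents never vanish, each of these motions stays in a closed strip that does not touch the wires.
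\end{abstract}

\section{Introduction}
A magnetic field that changes in time induces an electric field, and this field does work on the charges that the magnetic one is meant to hold. Whether the work can accumulate is a basic question in the confinement of charged particles. Two parallel wires with periodic currents give a simple model in which to ask it, since their field is explicit and has both a null line and singularities.

For stationary currents the speed is conserved, and the motion has been studied in \cite{ALP,GP}. For a single wire with a weakly modulated current, Garz\'on and Mar\`o \cite{GM} found radially periodic stable motions. Relativistic periodic motions around one wire were obtained in \cite{GT,XXZ}. The closest work to ours is that of Mar\`o and Prieto-Castrillo \cite{MP}, who introduced the time-dependent problem with two wires. They observed that the plane of the wires is invariant and found in it a stable strip around the null line. Their theorem concerns the Newtonian equation and small modulations. It needs an upper bound on the frequency of the small oscillations, a non-resonance condition and a twist condition. To our knowledge it is the only stability result for this problem.

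We improve it in two directions. First, we remove those three conditions and show that the remaining sign condition is sharp, also for the relativistic equation. Second, we drop the smallness of the modulation and treat all the motions between the wires. We prove that their energy is bounded, and we determine how much it oscillates when it is large.

The first result comes from perturbing the closed orbits around the equilibrium instead of the equilibrium itself. The second is a boundedness theorem of Littlewood type, in the line of \cite{DZ,LL,Levi}; see \cite{CDL} for a singular oscillator and \cite{Maro} for the relativistic pendulum. The difficulty here is that the time dependence multiplies the singularity. The barrier at a wire disappears whenever its current vanishes, and collisions do occur. Our key step shows that the return map is nevertheless $C^\infty$, both across the collisions and up to infinite energy. The comparison of a steep static barrier with an elastic wall is familiar from \cite{TR}. Once smoothness is known, we use a normal form like that of Lazutkin \cite{Laz} in the Newtonian case, and the reductions behind Ortega's small twist theorems \cite{O99,O01} in the relativistic case.

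Section \ref{sec:statement} contains the statements. Sections \ref{sec:em} and \ref{sec:eq} describe the field and the reduced equations. Small modulations are treated in Section \ref{sec:strip} and arbitrary ones in Section \ref{sec:large}. We close with some open questions.

\section{Statement of the problem and main results}\label{sec:statement}
The wires are parallel to the $z$-axis and pass through $(0,0,0)$ and $(0,d,0)$, with $d>0$. They carry the currents
\[
\mathcal I^{(i)}_\eta(t)=I^{(i)}_0+\eta I^{(i)}(t),\qquad i=1,2,
\]
where $\eta\ge0$ and the $I^{(i)}$ are $T$-periodic with zero mean. The fields $\mathbf E_\eta,\mathbf B_\eta$ derive from the potential $A_\eta(x,y,t)\hat{\mathbf z}$ given in Section \ref{sec:em}. A particle of mass $m$ and charge $q\neq0$ obeys
\begin{equation}\label{lor}
\frac{d}{dt}(m\gamma\dot{\mathbf x})=q(\mathbf E_\eta+\dot{\mathbf x}\times\mathbf B_\eta).
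\end{equation}
We consider the Newtonian model (N), where $\gamma=1$, and the relativistic model (R), where $\gamma=(1-|\dot{\mathbf x}|^2/c^2)^{-1/2}$. In both, $p_z=m\gamma\dot z+qA_\eta$ is a first integral and the plane $x=0$ is invariant. For motions in this plane we put
\[
u=\gamma\dot y,\qquad w=\gamma\dot z=\frac{p_z-qA_\eta(0,y,t)}{m},\qquad v=\sqrt{u^2+w^2}.
\]
The energy per unit mass is $H=v^2/2$ in (N) and $H=c\sqrt{c^2+v^2}$ in (R).

Write $I_0^{(1)}=I_0$ and $I_0^{(2)}=kI_0$. If $I_0\ne0$ and $k\neq0,-1$, the field $\mathbf B_0$ vanishes on the line $x=0$, $y=\bar y:=d/(1+k)$. We then normalize $A_0(0,\bar y)=0$. The next notion is the one in \cite{MP}, written so that it also covers (R).

\begin{defin}\label{def:strip}
There is an $(\epsilon,p_z)$-stable strip around $\bar y$ if, for some $\delta>0$, every planar solution with momentum $\tilde p_z$ and
$|u(0)|+|y(0)-\bar y|+|\tilde p_z-p_z|<\delta$ satisfies
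\[
|u(t)|+|y(t)-\bar y|<\epsilon,\qquad |mw(t)-p_z|<\epsilon\qquad\text{for all }t\in\R .
\]
\end{defin}

\begin{theorem}\label{th:strip}
Let $I^{(1)},I^{(2)}\in C^4$, $I_0\neq0$ and $k\ne0,-1$. The following holds in both (N) and (R).
\begin{itemize}
\item[(i)] If
\begin{equation}\label{sign}
q\,p_zI_0\frac{1+k}{k}\le0,
\end{equation}
then for every $\epsilon>0$ there is $\eta_0>0$ such that an $(\epsilon,p_z)$-stable strip around $\bar y$ exists for all $\eta<\eta_0$, with $\delta$ independent of $\eta$.
\item[(ii)] If \eqref{sign} fails, there are $\epsilon_0,\eta_0>0$ such that no such strip exists for $\epsilon<\epsilon_0$ and $\eta<\eta_0$.
\end{itemize}
\end{theorem}

The hypotheses of \cite[Theorem 1]{MP} imply the strict inequality in \eqref{sign}, so that theorem is contained in (i). The definition in \cite{MP} allows $C\epsilon$ in the last inequality of Definition \ref{def:strip}. This does not affect (ii), whose proof does not use that inequality.

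In the remaining results $I_0^{(1)},I_0^{(2)}$ and $\eta$ are arbitrary, so purely alternating currents are included. Collisions are then possible, and we allow the particle to survive them.

\begin{defin}\label{def:motion}
A motion between the wires is a continuous function $y(t)\in[0,d]$, defined on an interval, that gives a planar solution of \eqref{lor} with a fixed $p_z$ except at isolated instants when $y\in\{0,d\}$. At these instants $(u,w)$ has finite one-sided limits, $u$ changes sign and $w$ is unchanged.
\end{defin}

Every ordinary planar solution with $0<y<d$ is such a motion, so the bounds below do not depend on the reflection rule.

\begin{theorem}\label{th:N}
Consider (N) with $C^\infty$ currents, and let
$U(t)=\frac1{2d}\int_0^dw(y,t)^2\,dy$.
\begin{itemize}
\item[(i)] There is a constant $C$, uniform for $(\eta,p_z)$ in bounded sets, such that every motion between the wires satisfies
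\begin{equation}\label{adiab}
\big|[H(t)-U(t)]-[H(t')-U(t')]\big|\le\frac{C}{1+v(t')}\qquad\text{for all }t,t'.
\end{equation}
In particular, $|H(t)-H(t')|$ is bounded by a constant independent of the motion.
\item[(ii)] Let $I_0^{(1)}I_0^{(2)}\ne0$. Given $\epsilon,p_*>0$, there is $\eta_0>0$ such that, for $\eta<\eta_0$ and $|p_z|\le p_*$, every motion between the wires satisfies $|H(t)-H(t')|<\epsilon$ for all $t,t'$.
\end{itemize}
\end{theorem}

In (R) the time $\omega=2d/c$ that light needs for a round trip plays a role. Let $Y(\ell)$, $0\le\ell\le2d$, be the path $d/2\to0\to d\to d/2$ parametrized by length, and set
\begin{equation}\label{F}
F(t)=\frac1{2c}\int_0^{2d}\Big[c^2+w\big(Y(\ell),t+\ell/c\big)^2\Big]d\ell,\qquad
\bar F(t)=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}F(t+j\omega).
\end{equation}
The function $\bar F$ is positive. It is constant if $\omega/T$ is irrational.

\begin{theorem}\label{th:R}
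Consider (R) with $C^\infty$ currents and fix $\eta,p_z$. There is $C$ such that every motion between the wires satisfies
\[
v(t)\le C(1+v(t'))\qquad\text{for all }t,t'.
\]
Moreover, for each $\epsilon>0$ there is $v_\epsilon$ such that every motion on which $v$ exceeds $v_\epsilon$ at some instant extends to all $t\in\R$, and the extension satisfies
\[
\left|\frac{\sup v}{\inf v}-\frac{\max\bar F}{\min\bar F}\right|<\epsilon .
\]
\end{theorem}

\begin{corollary}\label{cor}
Consider (N) or (R) with $C^\infty$ currents and fix $\eta,p_z$.
\begin{itemize}
\item[(i)] If neither current vanishes, every planar solution with $0<y(0)<d$ is global and, with $C$ independent of the solution, stays in the strip
\[
e^{-C(1+v(0))}\le y/d\le1-e^{-C(1+v(0))}.
\]
\item[(ii)] If a current vanishes at $t_*$, some solutions hit its wire at time $t_*$.
\item[(iii)] If the zeros of the currents form a null set, almost every $(y(0),u(0))\in(0,d)\times\R$ gives a global solution without collisions.
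\end{itemize}
\end{corollary}

\section{The electromagnetic field}\label{sec:em}
For a $T$-periodic function $g$ with zero mean let
\[
\mathcal R_g(\rho,t)=\int_0^\infty\frac{g(t-L/c)}{L}\,dz,\qquad L=\sqrt{z^2+\rho^2}.
\]
Denote by $\rho_i$ the distance to the $i$-th wire. As in \cite{GM,MP}, the scalar potential is zero and, up to a constant,
\begin{equation}\label{pot}
A_\eta=\frac{\mu_0}{2\pi}\sum_{i=1}^2\Big[-I_0^{(i)}\ln\rho_i+\eta\,\mathcal R_{I^{(i)}}(\rho_i,t)\Big].
\end{equation}
We keep the sign given by the retarded integral. The opposite sign in front of $\mathcal R$, used in those papers, amounts to replacing $I^{(i)}$ by $-I^{(i)}$.

\begin{lemma}\label{lem:field}
(i) If $g\in C^4$, then $\mathcal R_g$ is locally of class $C^{4,1/2}$ in $\rho>0$.

(ii) If $g\in C^\infty$, then $\mathcal R_g=-g(t)\ln\rho+b_g(\rho,t)$, where for $0<\rho\le d$, $l\ge0$ and $j\ge1$,
\[
|\partial_t^lb_g|\le C_l,\qquad|(\rho\partial_\rho)^j\partial_t^lb_g|\le C_{jl}\,\rho .
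\]
\end{lemma}
\begin{proof}
(i) The substitution $L=\rho+s$ gives $\mathcal R_g(\rho,t)=G(\rho,t-\rho/c)$, with
\[
G(\rho,\tau)=\int_0^\infty g(\tau-s/c)\,s^{-1/2}(s+2\rho)^{-1/2}ds .
\]
The $j$-th derivative of the kernel in $\rho$ is a multiple of $K_j=s^{-1/2}(s+2\rho)^{-1/2-j}$, which decreases to zero in $s$. Since $g,\dots,g^{(4)}$ have bounded primitives, the integrals for $\partial_\rho^j\partial_\tau^lG$, $l\le4$, converge locally uniformly. Extend $K_j$ by zero to $s<0$. By monotonicity,
\[
\int_\R|K_j(s+h)-K_j(s)|\,ds=2\int_0^hK_j\,ds\le C\sqrt h .
\]
Hence these derivatives are $\frac12$-H\"older in $\tau$, and they are $C^1$ in $\rho$.

(ii) Split the integral at $z=1$, and let $e=\sqrt{1+\rho^2}$. The part $z>1$ equals
\[
\int_0^\infty g\big(t-(e+s)/c\big)(1+2es+s^2)^{-1/2}ds .
\]
All derivatives of this kernel of positive order in $(s,\rho)$ are $O(s^{-2})$. An integration by parts shows that this part is smooth up to $\rho=0$. The part $z<1$ equals
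\[
g(t)\big[\ln(1+e)-\ln\rho\big]+\int_0^1h(L,t)\,dz,\qquad h(L,t)=\frac{g(t-L/c)-g(t)}{L},
\]
and $h$ is smooth up to $L=0$. By induction, $(\rho\partial_\rho)^jL=L\,P_j(\rho^2/L^2)$ for $j\geq1$, where $P_j$ is a polynomial with $P_j(0)=0$. This is $O(\rho)$ uniformly in $z$, and the chain rule gives the bounds.
\end{proof}

\section{Equations of motion}\label{sec:eq}
Since $A_\eta$ is even in $x$, the conditions $x=\dot x=0$ are preserved. For fixed $p_z$ the planar motions solve
\begin{equation}\label{sys}
\dot y=\frac u\gamma,\qquad\dot u=-\frac{ww_y}{\gamma},
\end{equation}
where $w=w(y,t)$, and $\gamma=\sqrt{1+v^2/c^2}$ in (R). This is the Hamiltonian system with Hamiltonian $H(y,u,t)$. In both models
\begin{equation}\label{vdot}
v\dot v=ww_t .
\end{equation}

Let $\T=\R/T\mathbb Z$. An embedding of an annulus $\T\times[s_-,s_+]$ into $\T\times\R$ has the \emph{intersection property} if every non-contractible Jordan curve meets its image. By an invariant curve we mean an invariant graph of a continuous function $\T\to[s_-,s_+]$. We use two forms of Moser's theorem \cite{Moser}.

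\begin{thmA}[\cite{Herman,Russ}]
Let $\alpha$ be smooth with $\alpha'\neq0$ on $[s_-,s_+]$. There is $\kappa>0$ such that every embedding
$(\theta,s)\mapsto(\theta+\alpha(s)+f,\ s+g)$ with the intersection property and $\|f\|_{C^{3,1/4}}+\|g\|_{C^{3,1/4}}<\kappa$ has an invariant curve.
\end{thmA}

\begin{thmB}[Small twist theorem, see \cite{OLisbon}]
There is $\kappa>0$, depending only on the annulus, such that for all $\theta_*\in\R$ and $\delta\in(0,1)$ every embedding
$(\theta,s)\mapsto(\theta+\theta_*+\delta(s+f),\ s+\delta g)$ with the intersection property and $\|f\|_{C^4}+\|g\|_{C^4}<\kappa$ has an invariant curve.
\end{thmB}

\section{Existence of the stable strip of motion}\label{sec:strip}
In this section $I_0\neq0$ and $k\ne0$. We let $J=(0,d)$ or, if $k\neq-1$, any component of $\R\setminus\{0,d\}$.

\subsection{The autonomous case}
For $\eta=0$ the function $w$ reduces to
\[
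w_0(y)=\frac{q\mu_0I_0}{2\pi m}\big(\ln|y|+k\ln|y-d|\big)+\text{const}.
\]
The orbits lie on the curves $u^2+w_0(y)^2=v^2$. The potential $V=w_0^2/2$ has finitely many critical points and tends to infinity at both ends of $J$. A closed orbit with turning points $y_\pm$ has period
\[
\tau=2\gamma\int_{y_-}^{y_+}\frac{dy}{\sqrt{v^2-w_0^2}} .
\]

\begin{lemma}\label{lem:period}
Every closed orbit in $J\times\R$ is a limit of closed orbits at which $d\tau/dH\neq0$.
\end{lemma}
\begin{proof}
Continue the orbit as far as possible by increasing $v$. Along this family $\tau$ is analytic, so it suffices to show that it is not constant.

If the family ends at a finite value of $v$, a turning point tends to a critical point of $V$. Then $\tau\to\infty$ by Fatou's lemma. If $v\to\infty$ and $J$ is unbounded, then $y_+-y_-$ grows exponentially in $v$, and $\tau\ge2\gamma(y_+-y_-)/v\to\infty$.

Finally, let $v\to\infty$ and $J=(0,d)$. For large $v$ the area enclosed by the orbit is $S=2\int_0^d\sqrt{(v^2-w_0^2)_+}\,dy$, so that
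\[
0<2dv-S\le\frac2v\int_0^dw_0^2\,dy .
\]
If $\tau=dS/dH$ were constant, $S$ would be an affine function of $H$. In (N) this is incompatible with $S\sim2dv$. In (R), the limit $S-2dv\to0$ would force $S=2dH/c>2dv$, again a contradiction.
\end{proof}

\subsection{The perturbed case}
\begin{lemma}\label{lem:barrier}
Let the currents be $C^4$. Let $\mathcal N\subset J\times\R$ be a compact annulus filled by closed orbits of the system with $\eta=0$ and momentum $p_z$. There is $\kappa>0$ such that, if $\eta+|\tilde p_z-p_z|<\kappa$, no solution of \eqref{sys} with parameters $(\eta,\tilde p_z)$ meets both components of the complement of $\mathcal N$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:period}, the interior of $\mathcal N$ contains a compact annulus $\mathcal N'$ of closed orbits on which $d\tau/dH\ne0$. In action-angle variables on $\mathcal N'$, the unperturbed time-$T$ map is $(\theta,s)\mapsto(\theta+\alpha(s),s)$ with $\alpha'\neq0$.

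By Lemma \ref{lem:field}(i), the perturbed time-$T$ maps are bounded in $C^{3,1/2}$. They converge uniformly to the unperturbed map as $(\eta,\tilde p_z)\to(0,p_z)$, hence in $C^{3,1/4}$ by interpolation. They are defined and area preserving on the whole disc bounded by $\mathcal N'$. So a non-contractible curve of $\mathcal N'$ and its image enclose the same area, and they must intersect.

Theorem A gives an invariant curve in $\mathcal N'$. The flow carries it to a $T$-periodic family of Jordan curves. For small $\kappa$ these curves stay in $\mathcal N$ and separate the two components of its complement. By uniqueness no solution crosses them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strip}]
We have $w_0(\bar y)=p_z/m$, $w_0'(\bar y)=0$, $w_0''(\bar y)\neq0$ and
\[
V''(\bar y)=\frac{p_z}{m}w_0''(\bar y)=-\frac{q\mu_0p_zI_0}{2\pi m^2}\frac{(1+k)^3}{kd^2}.
\]

(i) Under \eqref{sign}, $\bar y$ is a strict local minimum of $V$; it is a quartic one if $p_z=0$. Hence $(\bar y,0)$ is a center. Choose an annulus $\mathcal N$ of closed orbits around it, so small that
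\[
|u|+|y-\bar y|<\epsilon\qquad\text{and}\qquad|qA_0(0,y)|<\epsilon/3
\]
on the closed disc $\mathcal D$ bounded by its outer boundary. Let $\kappa$ be given by Lemma \ref{lem:barrier}. Take $\delta<\min(\kappa/2,\epsilon/3)$ such that the set $|u|+|y-\bar y|<\delta$ lies in the hole of $\mathcal N$. Take $\eta_0<\kappa/2$ such that $|q(A_\eta-A_0)|<\epsilon/3$ on $\mathcal D$ for $\eta<\eta_0$. The solutions in Definition \ref{def:strip} then remain in $\mathcal D$ for all time, and
$|mw-p_z|\le|\tilde p_z-p_z|+|qA_\eta|<\epsilon$.

(ii) Now $V''(\bar y)<0$. For $\eta=0$ the Jacobian matrix of \eqref{sys} at $(\bar y,0)$ has zero diagonal and positive off-diagonal entries $1/\gamma$ and $-V''(\bar y)/\gamma$. Take two solutions with momentum $p_z$ that stay in $|u|+|y-\bar y|<\epsilon_0$. If $\epsilon_0$ and $\eta$ are small, their difference $(\xi_1,\xi_2)$ solves a linear system whose matrix is uniformly close to this one. Therefore, for some $\kappa>0$,
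\[
\frac d{dt}(\xi_1\xi_2)\ge\kappa(\xi_1^2+\xi_2^2)\ge2\kappa\,\xi_1\xi_2 .
\]
Every neighborhood of $(\bar y,0)$ contains two initial conditions with $\xi_1\xi_2>0$. For them $\xi_1\xi_2$ would be unbounded, so one of the two solutions leaves the set.
\end{proof}

\begin{remark}
The restriction to the plane is needed in Theorem \ref{th:strip}. In (N) the transverse equation is $\ddot x=x\,Q(x,y,t)$, where $Q=-ww_x/x$ is continuous. Since $A_0$ is harmonic, $Q=V''(\bar y)$ on the null line when $\eta=0$. If \eqref{sign} is strict and $\eta$ is small, then $Q>0$ near that line, and any $x(0),\dot x(0)>0$ drive the particle away from it.
\end{remark}

\section{Currents of arbitrary amplitude}\label{sec:large}
From now on the currents are $C^\infty$ and the unit of length is chosen so that $d=1$. By Lemma \ref{lem:field}(ii), for $0<y\le1/2$,
\begin{equation}\label{W}
w=a(t)\ln y+b(y,t),\qquad|\partial_t^lb|\le C,\qquad|(y\partial_y)^j\partial_t^lb|\le Cy\quad(j\ge1),
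\end{equation}
where $a=q\mu_0\mathcal I^{(1)}_\eta/(2\pi m)$. The same holds at the second wire with $1-y$ in place of $y$.

The letters $C,M$ denote constants that may depend on the order of the derivative being estimated. They, and the threshold $r_0$ below, depend on $(\eta,p_z)$ only through the bounds in \eqref{W} and bounds on the derivatives of $a$. So they are uniform for $(\eta,p_z)$ in bounded sets.

We describe fast motions by $r=1/v\le r_0$, and we decrease $r_0$ when needed. Let
\[
\beta(r)=r\gamma=\begin{cases}r&\text{in (N)},\\ \sqrt{r^2+c^{-2}}&\text{in (R)}.\end{cases}
\]
This function is smooth at $r=0$. By \eqref{vdot}, $\dot r=-r^3ww_t$.

\subsection{Reflection at a wire}
We work in $0<y\le1/2$. Away from the turning point we take $y$ as independent variable. Fix a smooth positive function $\chi$ with $\chi(s)=(1-s^2)^{-1/2}$ for $|s|\le4/5$ and $\chi$ constant for $|s|\ge1$. Where $\pm u>0$ and $r|w|\le4/5$, system \eqref{sys} is equivalent to
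\begin{equation}\label{Y}
\frac{dt}{dy}=\pm\beta\,\chi(rw),\qquad\frac{dr}{dy}=\mp r^3\beta\,ww_t\,\chi(rw).
\end{equation}
We study \eqref{Y} for all $t$ and all small $|r|$. By \eqref{W}, its right-hand side $X^\pm$ and all the derivatives of $X^\pm$ with respect to $t$, $r$ and $\ln y$ are bounded by $C|\ln y|^M$. This is integrable at $y=0$. By Gronwall's lemma, applied to \eqref{Y} and its variational equations, the flow $\Psi^\pm_{y_0,y_1}(t,r)$ from $y_0$ to $y_1$ is well defined for all $y_0,y_1\in[0,1/2]$, including $0$. It is smooth in $(t,r)$, with uniformly bounded derivatives.

Put $D^\pm(\xi,t,r)=\Psi^\pm_{e^{-\xi},0}(t,r)-(t,r)$. For every derivative $\partial$ in $(\xi,t,r)$, of any order including zero,
\begin{equation}\label{D}
|\partial D^\pm|\le C\xi^Me^{-\xi}.
\end{equation}
For derivatives in $(t,r)$ this follows by integrating $C|\ln y|^M$ over $(0,e^{-\xi})$. For the others we differentiate the identity
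$\partial_\xi D^\pm=e^{-\xi}\,d\Psi^\pm_{e^{-\xi},0}\,X^\pm(e^{-\xi},t,r)$.

\begin{lemma}\label{lem:exit}
Let $0<r'\le r_0$. Assume either that $y_0>0$ and $r'|w(y_0,t')|\le3/5$, or that $y_0=0$ and $a(t')=0$. Then the solution of \eqref{Y} equal to $(t',r')$ at $y_0$ satisfies $r|w|<4/5$ on $(y_0,1/2]$. It is therefore an arc of a solution of \eqref{sys}.
\end{lemma}
\begin{proof}
Along the solution, $|t-t'|\le Cy$ and $r=r'+O(r'^3)$. In both cases $|a(t')\ln y|\le3/(5r')+C$ for $y_0<y\le1/2$. Hence
\[
|w(y,t)|\le|a(t')\ln y|+Cy|\ln y|+C\le\frac{3}{5r'}+C,
\]
and $r|w|\le3/5+Cr'$.
\end{proof}

In the second case of the lemma, $a(t)\ln y=O(y\ln y)$ along both arcs. So $w\to b(0^+,t')$ and $v\to1/r'$ as $y\to0$, and the two arcs form a collision in the sense of Definition \ref{def:motion}. This continuation is unique. Indeed, any motion that enters or leaves the wire at time $t'$ with these limits has $r|w|<4/5$ near $t'$, so it solves \eqref{Y} with the same data at $y=0$.

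\begin{lemma}\label{lem:half}
There are $C^\infty$ maps $Q_\pm$ on $\T\times[0,r_0]$ such that $Q_\pm-\Psi^\pm_{0,1/2}$ vanishes to infinite order at $r=0$, and such that the following holds for $r>0$.
\begin{itemize}
\item[(i)] If $a(t)\neq0$, exactly one solution has $u=0$, $v=1/r$ and $y\le1/2$ at time $t$. If $a(t)=0$, take instead the collision at time $t$ with $v=1/r$. In both cases $Q_+(t,r)$ and $Q_-(t,r)$ are the values of $(t,r)$ at the next and at the previous crossing of $y=1/2$.
\item[(ii)] $Q_\pm$ preserve the form $dt\wedge dH$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu=r|a(t)|$ and $\Omega=\{(t,r):0<r\le r_0,\ a(t)\ne0\}$. Call a smooth function on $\Omega$, possibly depending on a further variable, \emph{flat} if it and each of its derivatives is $O(\nu^n)$ for every $n$. Since $\nu$ is Lipschitz and vanishes off $\Omega$, a flat function extended by zero is $C^\infty$ on $\T\times[0,r_0]$. The extension vanishes to infinite order off $\Omega$, and in particular at $r=0$.

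\emph{Step 1: coordinates near the turning point.} Put $\sigma=ru$, $\lambda=\sqrt{1-\sigma^2}=r|w|$ and $\xi=-\ln y$. Consider the region $|\sigma|\le4/5$, where $\lambda\ge3/5$. As $b$ is bounded and $r$ is small, in this region $a(t)\neq0$ and $\sgn w=-\sgn a$. Thus
\begin{equation}\label{xi}
\nu\xi-r\sgn(a)\,b(e^{-\xi},t)=\lambda .
\end{equation}
Let $(t,r)\in\Omega$ and $|\sigma|\le4/5$. Every solution $\xi$ of \eqref{xi} lies in $[1/(2\nu),2/\nu]$. On this interval the left-hand side goes from below $3/5$ to above $1$. Since $e^{-\xi}\le1/\xi\le2\nu$, its derivative is at least $\nu-Cre^{-\xi}\ge\nu/2$. So \eqref{xi} has a unique solution $\Xi(\sigma,t,r)$, and $(\sigma,t,r)$ are coordinates in the region. Implicit differentiation and \eqref{W} give
\begin{equation}\label{Xi}
\frac1{2\nu}\le\Xi\le\frac2\nu,\qquad|\partial\,\Xi|\le C\nu^{-M}\quad\text{for every derivative }\partial .
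\end{equation}
In particular $y=e^{-\Xi}$ is flat.

\emph{Step 2: the flow in these coordinates.} From \eqref{sys} and $\dot r=-r^3ww_t$,
\[
\dot\sigma=-rw\Big(\frac{w_y}\gamma+\sigma rw_t\Big)=\frac{\lambda\Delta}{\beta y},\qquad
\Delta=r\sgn(a)\,(yw_y+\sigma\beta yw_t).
\]
By \eqref{W}, $\Delta=\nu+O(r\xi e^{-\xi})$. Since $\xi e^{-\xi}\le C/\xi\le C\nu$, we get $\Delta\ge\nu/2$. We can therefore take $\sigma$ as independent variable:
\begin{equation}\label{S}
\frac{dt}{d\sigma}=\frac{\beta y}{\lambda\Delta},\qquad\frac{dr}{d\sigma}=-r^3ww_t\frac{\beta y}{\lambda\Delta},\qquad y=e^{-\Xi}.
\end{equation}
By \eqref{Xi}, each right-hand side is $y$ times a function whose derivatives are $O(\nu^{-M})$. So both are flat, and we extend them by zero. Let $\Lambda^\pm$ be the flow of \eqref{S} from $\sigma=0$ to $\sigma=\pm4/5$. It is smooth, it maps points of $\Omega$ to points with $ra(t)\neq0$, and it agrees with the identity to infinite order off $\Omega$.

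\emph{Step 3: matching.} At $\sigma=\pm4/5$ we have $r|w|=3/5$. By Lemma \ref{lem:exit}, from there to $y=1/2$ the solution follows \eqref{Y}. The corresponding map is
\[
\Psi^\pm_{e^{-\Xi},1/2}=\Psi^\pm_{0,1/2}\circ\Theta^\pm,\qquad
\Theta^\pm(t,r)=(t,r)+D^\pm\big(\Xi(\pm\tfrac45,t,r),t,r\big).
\]
By \eqref{D} and \eqref{Xi}, $\Theta^\pm-\mathrm{id}$ is flat. Extend $\Theta^\pm$ by the identity and define
\[
Q_\pm=\Psi^\pm_{0,1/2}\circ\Theta^\pm\circ\Lambda^\pm .
\]
These maps are smooth, and they agree with $\Psi^\pm_{0,1/2}$ to infinite order off $\Omega$. Property (i) holds on $\Omega$ by construction. Where $a(t)=0$ it holds by the second case of Lemma \ref{lem:exit}.

\emph{Step 4: area.} Transition maps between sections transverse to the flow preserve $du\wedge dy-dH\wedge dt$. This form restricts to $dt\wedge dH$ on $\{u=0\}$ and on $\{y=\text{const}\}$, which gives (ii) on $\Omega$. If $a(t)=0$, then $dQ_\pm=d\Psi^\pm_{0,1/2}$ at $(t,r)$. Write $\Psi^\pm_{0,1/2}=\Psi^\pm_{y_0,1/2}\circ\Psi^\pm_{0,y_0}$. Near the arc in question $\Psi^\pm_{y_0,1/2}$ is a transition map of \eqref{sys}, while $\Psi^\pm_{0,y_0}\to\mathrm{id}$ in $C^1$ as $y_0\to0$. This proves (ii).
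\end{proof}

\subsection{The return map}
We record a motion by the values of $(t,r)$ at its crossings of $y=1/2$ with $u<0$. In the expansions below, $O(r^n)$ stands for $r^n$ times a function that is smooth up to $r=0$.

\begin{proposition}\label{prop}
The map $P(t,r)=(t_1,r_1)$ from one crossing to the next is well defined for small $r>0$. It extends to a $C^\infty$ embedding of $\T\times[0,r_0]$ with the intersection property, and
\begin{align}
t_1&=t+2r+O(r^3),&r_1&=r-2r^4U'(t)+O(r^5)&&\text{in (N)},\label{PN}\\
t_1&=t+\omega+r^2F(t)+O(r^3),&r_1&=r-r^3F'(t)+O(r^4)&&\text{in (R)}.\label{PR}
\end{align}
Every motion with $r$ small enough at some instant continues uniquely to the previous and the next crossing. Between them $r$ changes by at most $Cr^3\beta(r)$.
\end{proposition}
\begin{proof}
On $r=0$ the maps $Q_\pm$ are rotations, and the derivative of their second component in $r$ is $1$. So they are diffeomorphisms between neighborhoods of this circle. Thus $Q_+\circ Q_-^{-1}$ describes every fast motion from its entrance into $y<1/2$ until its exit. Composing with the analogous map for $y>1/2$ gives $P$.

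Take now a motion with small $r$ at some instant. We may assume that this is not a collision instant and, by symmetry, that $y\le1/2$. If $|\sigma|<4/5$, we follow \eqref{S} until $|\sigma|=4/5$. Once $|\sigma|\ge4/5$ we have $r|w|\le3/5$, and Lemma \ref{lem:exit} leads to $y=1/2$, forward or backward in time. So the motion is one of those just described. The bound on the change of $r$ follows from \eqref{Y} and \eqref{S}.

By Lemma \ref{lem:half}, $P$ agrees to infinite order at $r=0$ with the flow, from $\ell=0$ to $\ell=2$, of
\[
\frac{dt}{d\ell}=\beta\chi(rw),\qquad\frac{dr}{d\ell}=-r^3\beta\,ww_t\,\chi(rw),\qquad w=w(Y(\ell),t).
\]
We have $|\chi(s)-1-s^2/2|\le Cs^4$ on $\R$, and all powers of $|\ln y|$ are integrable. In (N), $t$ changes by $O(r)$ along this flow and $\int_0^2ww_t\,d\ell=2U'(t)$ for frozen $t$. This gives \eqref{PN}. In (R), $t(\ell)=t+\ell/c+O(r^2)$ and $\beta=1/c+cr^2/2+O(r^4)$. This gives \eqref{PR}, with $F$ as in \eqref{F}.

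By Lemma \ref{lem:half}(ii), $P$ preserves $dt\wedge dH$. Hence the flux $\oint(H_1\,dt_1-H\,dt)$ is the same on all non-contractible curves. On the circle $r=\text{const}$ it equals $\oint(H_1-H)\,dt_1$, which is $O(r)$ by \eqref{PN} or \eqref{PR}. Letting $r\to0$, we see that the flux is zero. A curve disjoint from its image would bound with it a region of positive area, so the intersection property holds.
\end{proof}

\subsection{The Newtonian case}
\begin{lemma}\label{lem:nf}
In (N) there are smooth coordinates $\theta=t+O(r^2)$, $\zeta=r+r^3U(t)+O(r^4)$ near $r=0$ in which $P$ reads
\[
\theta_1=\theta+\alpha(\zeta)+O(\zeta^8),\qquad\zeta_1=\zeta+O(\zeta^9),
\]
where $\alpha(\zeta)=2\zeta+O(\zeta^3)$ is a polynomial.
\end{lemma}
\begin{proof}
Suppose that, for some $n\ge3$ and some polynomial $\alpha=2\zeta+O(\zeta^3)$,
\[
\theta_1=\theta+\alpha(\zeta)+O(\zeta^n),\qquad\zeta_1=\zeta+\zeta^{n+1}g(\theta)+O(\zeta^{n+2}).
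\]
By \eqref{PN} this holds for $n=3$ in the coordinates $(t,r)$, with $g=-2U'$. Let $\langle\cdot\rangle$ denote the mean over $\T$. Replace $\zeta$ by $\zeta+\zeta^nG(\theta)$, where $2G'=\langle g\rangle-g$. The second equation becomes
\[
\zeta_1=\zeta+\langle g\rangle\zeta^{n+1}+O(\zeta^{n+2}),
\]
and the intersection property forces $\langle g\rangle=0$. The first equation now has the form $\theta_1=\theta+\alpha(\zeta)+\zeta^nf(\theta)+O(\zeta^{n+1})$. Replace $\theta$ by $\theta+\zeta^{n-1}W(\theta)$, where $2W'=\langle f\rangle-f$, and add $\langle f\rangle\zeta^n$ to $\alpha$. We obtain the assumed form with $n+1$ in place of $n$. In the first step we choose $G=U$, and we stop at $n=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:N}]
(i) For small $\zeta_*>0$ put $\zeta=\zeta_*+\zeta_*^4s$, with $s\in[0,1]$, and $\delta=\alpha'(\zeta_*)\zeta_*^4$. By Lemma \ref{lem:nf},
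\[
\theta_1=\theta+\alpha(\zeta_*)+\delta(s+f),\qquad s_1=s+\delta g,\qquad\|f\|_{C^4}+\|g\|_{C^4}\le C\zeta_* .
\]
By Theorem B, each annulus $\zeta_*\le\zeta\le\zeta_*+\zeta_*^4$ with $\zeta_*$ small contains an invariant curve. A point with small $\zeta=\zeta_0$ lies between the curves obtained for $\zeta_*=\zeta_0-2\zeta_0^4$ and $\zeta_*=\zeta_0$. So its orbit is defined for all $j\in\mathbb Z$ and satisfies $|\zeta_j-\zeta_0|\le2\zeta_0^4$. It follows that $t_j\to\pm\infty$ as $j\to\pm\infty$, and that
\[
\Big|\frac1{2\zeta_j^2}-\frac1{2\zeta_0^2}\Big|\le C\zeta_0 .
\]
On the other hand, $\zeta=r+r^3U(t)+O(r^4)$ gives
\[
\frac1{2\zeta^2}=H-U(t)+O(r).
\]
Between consecutive crossings both $H$ and $t$ change by $O(r)$, by Proposition \ref{prop}. This proves \eqref{adiab} for every motion on which $v$ reaches a sufficiently large value $v_*$. On the other motions $v<v_*$ at all times, and \eqref{adiab} holds after enlarging $C$.

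(ii) For $|p_z|\le p_*$ and $\eta\le1$ we have $\max U-\min U\le C\eta$. By (i), the claim holds for small $\eta$ on all motions that reach a certain value $v=v_{**}$, which depends only on $\epsilon$ and $p_*$.

For small $\eta$ the currents are bounded away from zero. By \eqref{W} and $|w|\le v$, the remaining motions stay in a fixed compact set $K\subset(0,1)\times\R$. By compactness of $[-p_*,p_*]$, it is enough to treat momenta near a fixed $p_z$. Let $H_0$ be the Hamiltonian for this $p_z$ and $\eta=0$. It is proper and has finitely many critical values.

Choose finitely many nondegenerate compact intervals of regular values of $H_0$, so that every subinterval of $[0,\max_KH_0]$ of length $\epsilon/2$ contains one of them in its interior. Their preimages consist of finitely many annuli filled by closed orbits. A motion along which $H_0$ changes by $\epsilon/2$ must cross one of these annuli completely. Lemma \ref{lem:barrier} excludes this for parameters close to $(0,p_z)$. For such parameters we also have $|H-H_0|<\epsilon/4$ on $K$, and the claim follows.
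\end{proof}

\subsection{The relativistic case}
\begin{proof}[Proof of Theorem \ref{th:R}]
Fix $\epsilon\in(0,1)$ and let
\[
F_n(t)=\frac1n\sum_{j=0}^{n-1}F(t+j\omega),\qquad G_n(t)=\frac1n\sum_{j=0}^{n-1}(n-1-j)F(t+j\omega).
\]
Then $G_n(t+\omega)-G_n(t)=F_n(t)-F(t)$. Moreover $F_n\to\bar F$ in $C^5$, by equidistribution if $\omega/T$ is irrational and by periodicity otherwise. In the coordinates $\tilde t=t+r^2G_n(t)$, $\tilde r=r-r^3G_n'(t)$, the map \eqref{PR} keeps its form, with $F_n$ in place of $F$.

Now put
\[
\theta=\frac1{\langle\bar F\rangle}\int_0^{\tilde t}\bar F,\qquad\zeta=\tilde r\,\bar F(\tilde t).
\]
Since $\bar F$ is both $T$-periodic and $\omega$-periodic, the change $\tilde t\mapsto\theta$ commutes with the translations by $T$ and $\omega$. We find
\begin{equation}\label{PR2}
\theta_1=\theta+\omega+\frac{\zeta^2}{\langle\bar F\rangle}\frac{F_n}{\bar F}+O(\zeta^3),\qquad
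\zeta_1=\zeta+\zeta^3\,\frac{F_n\bar F'-F_n'\bar F}{\bar F^3}+O(\zeta^4),
\end{equation}
where the coefficients are evaluated at $\tilde t(\theta)$. Set $\zeta^2=\langle\bar F\rangle\delta s$ with $s\in[1,1+\epsilon]$. The map takes the form in Theorem B, with
\[
\|f\|_{C^4}+\|g\|_{C^4}\le C\|F_n-\bar F\|_{C^5}+C_n\sqrt\delta .
\]
We fix $n$ large and obtain an invariant curve for every small $\delta$. Hence every orbit with small $\zeta_0$ is defined for all $j\in\mathbb Z$, and
\[
(1+\epsilon)^{-1}\le\zeta_j^2/\zeta_0^2\le1+\epsilon .
\]
At the crossings $v=\bar F(t_j)\zeta_j^{-1}(1+O(r^2))$, and between them $v$ changes by a factor $1+O(r^2)$. So, for $\zeta_0$ small enough,
\[
\frac{\sup v}{\inf v}=\frac{\sup_j\bar F(t_j)}{\inf_j\bar F(t_j)}\,\big(1+O(\epsilon)\big).
\]
If $\omega/T$ is irrational, $\bar F$ is constant. If $l\omega\in T\mathbb Z$ for an integer $l\geq1$, then by \eqref{PR2} the increments $\theta_{j+l}-\theta_j-l\omega$ lie between two positive multiples of $\zeta_0^2$. So the $t_j$ are $O(\zeta_0^2)$-dense in $\T$. In both cases the last quotient tends to $\max\bar F/\min\bar F$ as $\zeta_0\to0$.

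As $\epsilon$ is arbitrary, this proves the second assertion. The first follows, because a motion either has $\sup v\le C\inf v$ or stays below a fixed value of $v$.
\end{proof}

\begin{remark}\label{rem:res}
The quotient $\max\bar F/\min\bar F$ can exceed $1$. Take $T=\omega$, so that $\bar F=F$, and let $\eta>0$, $I^{(1)}=\cos(2\pi t/T)$, $I^{(2)}=0$. With $d=1$, $\mathcal R_{I^{(1)}}(y,t)$ is the real part of
$-\frac\pi2e^{2\pi it/T}(Y_0+iJ_0)(\pi y)$, where $J_0,Y_0$ are Bessel functions. The oscillating part of $F$ is affine in $p_z$. The amplitude of its slope is a nonzero multiple of
$\big|\int_0^\pi(Y_0+iJ_0)(s)\cos s\,ds\big|$. Since $\int_0^\pi J_0(s)\cos s\,ds=-\pi J_0(\pi)\neq0$, the function $F$ is non-constant for all but at most one $p_z$. So the bound on $|H(t)-H(t')|$ in Theorem \ref{th:N} has no analogue in (R).
\end{remark}

\subsection{Confinement}
\begin{proof}[Proof of Corollary \ref{cor}]
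By Theorems \ref{th:N} and \ref{th:R}, $|w|\le v\le C(1+v(0))$ along every solution. By \eqref{W},
\begin{equation}\label{log}
|a(t)\ln y|\le C(1+v(0))\qquad\text{when }y\le1/2,
\end{equation}
and similarly at the second wire. If the currents do not vanish, this gives the strip in (i). The solution then stays in a compact set and is global. Part (ii) is the second case of Lemma \ref{lem:exit}.

For (iii) it suffices to consider positive times and solutions with $v\le B$, for a fixed $B$. Such a solution can only cease to exist by reaching a wire, and by \eqref{log} this happens at a zero of the corresponding current. Cover the positive zeros by intervals $(\tau_j,\tau_j+h_j)\subset(0,\infty)$ with $\sum h_j$ arbitrarily small. If the first collision occurs in the $j$-th interval, then at time $\tau_j$ the particle is within $Bh_j$ of a wire and $|u|\le B$. These states fill an area at most $4B^2h_j$. By Liouville's theorem, the colliding initial conditions have outer measure at most $4B^2\sum h_j$, and so they form a null set.
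\end{proof}

\section{Discussion and Future Work}
For weak modulations, the existence of the stable strip depends only on a sign. For strong modulations the strip around the null line is replaced by a global statement: no planar motion between the wires gains unbounded energy, and collisions are possible exactly when a current vanishes. The proofs of Theorem \ref{th:N}(i), Theorem \ref{th:R} and Corollary \ref{cor} use the field only through \eqref{W} at the two ends of the interval. They therefore apply between any two adjacent wires of a finite coplanar array with a common period.

Some questions are not settled here.
\begin{itemize}
\item Outside the wires the period grows exponentially with $v$ when $k\neq-1$, and our description of fast motions does not apply.
\item Off the invariant plane the system has two degrees of freedom and periodic time dependence, so invariant tori no longer separate the phase space.
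\item We have not looked for the least regularity of the currents in Theorems \ref{th:N} and \ref{th:R}, and we have not considered currents with incommensurable periods.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ALP} J. Aguirre, A. Luque, D. Peralta-Salas, Motion of charged particles in magnetic fields created by symmetric configurations of wires, \emph{Phys. D} 239 (2010), 654--674.
\bibitem{CDL} A. Capietto, W. Dambrosio, B. Liu, On the boundedness of solutions to a nonlinear singular oscillator, \emph{Z. Angew. Math. Phys.} 60 (2009).
\bibitem{DZ} R. Dieckerhoff, E. Zehnder, Boundedness of solutions via the twist-theorem, \emph{Ann. Scuola Norm. Sup. Pisa} 14 (1987), 79--95.
\bibitem{GM} M. Garz\'on, S. Mar\`o, Motions of a charged particle in the electromagnetic field induced by a non-stationary current, \emph{Phys. D} 424 (2021); arXiv:2103.05396.
\bibitem{GT} M. Garz\'on, P. J. Torres, Periodic dynamics in the relativistic regime of an electromagnetic field induced by a time-dependent wire, \emph{J. Differential Equations} 362 (2023).
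\bibitem{GP} F. G. Gasc\'on, D. Peralta-Salas, Motion of a charge in the magnetic field created by wires: impossibility of reaching the wires, \emph{Phys. Lett. A} 333 (2004).
\bibitem{Herman} M. R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, Vol. 1, Ast\'erisque 103--104 (1983).
\bibitem{LL} S. Laederich, M. Levi, Invariant curves and time-dependent potentials, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 365--378.
\bibitem{Laz} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, \emph{Math. USSR Izv.} 7 (1973), 185--214.
\bibitem{Levi} M. Levi, Quasiperiodic motions in superquadratic time-periodic potentials, \emph{Comm. Math. Phys.} 143 (1991), 43--83.
\bibitem{Maro} S. Mar\`o, Relativistic pendulum and invariant curves, \emph{Discrete Contin. Dyn. Syst.} 35 (2015); arXiv:1304.8017.
\bibitem{MP} S. Mar\`o, F. Prieto-Castrillo, Stability analysis of a charged particle subject to two non-stationary currents, arXiv:2409.18739.
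\bibitem{Moser} J. Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.
\bibitem{O99} R. Ortega, Boundedness in a piecewise linear oscillator and a variant of the small twist theorem, \emph{Proc. London Math. Soc.} 79 (1999), 381--413.
\bibitem{O01} R. Ortega, Invariant curves of mappings with averaged small twist, \emph{Adv. Nonlinear Stud.} 1 (2001), 14--39.
\bibitem{OLisbon} R. Ortega, Twist mappings, invariant curves and periodic differential equations, in \emph{Nonlinear Analysis and its Applications to Differential Equations}, Birkh\"auser, 2001, 85--112.
\bibitem{Russ} H. R\"ussmann, On the existence of invariant curves of twist mappings of an annulus, in \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983.
\bibitem{TR} D. Turaev, V. Rom-Kedar, Elliptic islands appearing in near-ergodic flows, \emph{Nonlinearity} 11 (1998), 575--600.
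\bibitem{XXZ} K. Xie, P. Xu, Z. Zheng, Countable periodic solutions of the Lorentz force equation under a time-dependent current, arXiv:2603.02839.
\end{thebibliography}
\end{document}
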